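\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}[1]{\ensuremath{\mathsf{#1}}}
\renewcommand{\P}{\cc{P}}
\newcommand{\NP}{\cc{NP}}
\newcommand{\FP}{\cc{FP}}
\newcommand{\E}{\cc{E}}
\newcommand{\PSPACE}{\cc{PSPACE}}
\newcommand{\SharpP}{\cc{\#P}}
\newcommand{\SpanP}{\cc{SpanP}}
\newcommand{\GapP}{\cc{GapP}}
\newcommand{\Ppoly}{\cc{P/poly}}
\newcommand{\SIZEio}{\cc{SIZE}^{\cc{i.o.}}}
\newcommand{\MNP}{\mathcal{M}_{\NP}}
\newcommand{\DP}[1]{\Delta^{\P}_{#1}}
\newcommand{\DE}[1]{\Delta^{\E}_{#1}}
\newcommand{\SigmaPtwo}{\Sigma^{\P}_2}
\newcommand{\prefix}{\sqsubseteq}
\newcommand{\restr}{\upharpoonright}
\newcommand{\twonn}{\frac{2^n}{n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
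\newtheorem*{definition}{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{hypothesis}[theorem]{Derandomization Hypothesis}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title{\bf A Random Circuit Martingale for\\Circuit Lower Bounds in Counting Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hitchcock, Sekoni, and Shafei (2025) proved that for every $\alpha<1$, the
languages with circuits of size $\twonn\left(1+\frac{\alpha\log n}{n}\right)$
at infinitely many lengths form a class of $\SpanP$-measure 0. We give a short
proof from the definitions. Draw a language by choosing, at each length, either
a random truth table or the truth table of a randomly wired circuit. The
likelihood ratio of this distribution to the uniform distribution is the
required martingale.

The proof gives a stronger statement. The martingale is an exact
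$\SharpP$-martingale, it does not depend on $\alpha$, and $\alpha\log n$ may be
replaced by $\log n-10$. We also derive the consequences for measure in the
exponential-time hierarchy.
\end{abstract}

\section{Introduction}\label{sec:intro}

Resource-bounded measure \cite{Lutz92} calls a class of languages small when an
efficient betting strategy, or \emph{martingale}, wins unbounded capital on each
of its members. The more efficient the martingale, the stronger the conclusion.
A basic test case comes from Shannon's theorem \cite{Shannon49} that most Boolean
functions need about $\twonn$ gates. Lutz \cite{Lutz92} showed that
\[
X_\alpha=\SIZEio\!\left(\twonn\left(1+\frac{\alpha\log n}{n}\right)\right)
\]
has $\PSPACE$-measure 0 for every $\alpha<1$. Hitchcock, Sekoni, and Shafei
\cite{HSS25} introduced martingales computed by $\SharpP$, $\SpanP$, and $\GapP$
functions. Their main theorem is that $X_\alpha$ has $\SpanP$-measure 0 for
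every $\alpha<1$.

We contribute two things.
\begin{enumerate}
\item A Simpler Proof: We define one martingale by one formula and analyze it
with one elementary probability estimate. The proof relies on no earlier result.
\item A Stronger Conclusion: The proof gives $\SharpP$-measure 0 for a single
class that contains $X_\alpha$ for all $\alpha<1$.
\end{enumerate}

\subsection{Our Techniques}

The proof in \cite{HSS25} has several stages.\footnote{Statement numbers for
\cite{HSS25} refer to the arXiv version.} It imports Lutz's bound on the number
of distinct functions with small circuits. It uses the Minimum Circuit Size
Problem to form an $\NP$ cover of $X_\alpha$, obtaining an intermediate property
called $\MNP$-measure 0 (Theorem 6.1). It converts the cover into an infinite
family of $\SpanP$-martingales (Lemma 4.2). It then combines them through a
summation lemma and a Borel--Cantelli lemma, both of which need effective moduli
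of convergence (Lemmas 3.5 and 3.8, Theorem 5.4). The class $\SpanP$ enters
because each function is counted once, however many circuits compute it.

We sample circuits instead of counting functions. It is then harmless that many
circuits compute the same function, since we only need a \emph{lower} bound on
the probability of that function. There are two steps.
\begin{enumerate}
\item \textbf{Random Circuit.} Take $m$ nodes and point every wire at a random
node. To reproduce a given circuit with $t$ gates, $2t+1$ wires must land
correctly. For $t$ of them, however, any unused node is correct. Each gate
therefore costs a factor $\Theta(1/m)$ in probability instead of
$\Theta(1/m^2)$. With $m=\Theta(2^n/n)$, this already gives the second-order
term $\frac{\log n}{n}$. See Construction \ref{con:circuit} and Lemma
\ref{le:hit}.

\item \textbf{Random Circuit Martingale.} Draw a language $R$ by tossing a coin
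at each length to choose between a random circuit and a uniform truth table, and
let
\[ d(w)=2^{|w|}\Pr[w\prefix R]. \]
At every length $d$ keeps at least half of its capital. At a length $n$ with a
small circuit, it multiplies its capital by at least $2^{2^n/n-1}$, which far
exceeds all earlier losses. See Construction \ref{con:martingale} and Theorem
\ref{th:main}.
\end{enumerate}
The first step takes the place of the imported counting bound. The second takes
the place of all the other stages, and it involves no infinite series and no
approximation.

\medskip
\noindent\textbf{Earlier Work.}
Viewing a martingale as a likelihood ratio goes back to Ville \cite{Ville39}.
Predicting with a randomly drawn program is due to Solomonoff
\cite{Solomonoff64}, and Wyeth and Sturtivant \cite{WS23} studied the analogous
prior over circuits. Nandakumar, Pulari, Akhil S, and Sarma \cite{NPSS24} related
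samplable distributions on infinite sequences to polynomial-time dimension.
Lefmann and Savick\'y \cite{LS97} related the probability of a function under a
random formula to its formula size.

The closest relative of Lemma \ref{le:hit} is the work of Frandsen and Miltersen
\cite{FM05}, who encode a circuit as a stack program with about one address per
gate. Our lemma is a probabilistic form of that saving, with no encoding to
construct or decode. Counting descriptions with multiplicity appears in
\cite[Theorems 5.5 and 5.7]{HSS25} for time-bounded Kolmogorov complexity, and
stack programs are used there for a dimension result (Theorem 6.5). Although it
is not stated in \cite{HSS25}, these tools could also be combined to give
$\SharpP$-measure 0 for $X_\alpha$. That route needs the encoding and a universal
machine, and it retains the martingale family and the summation and
Borel--Cantelli lemmas.

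\subsection{Our Results}

Throughout the paper, let
\begin{equation}\label{eq:s}
s(n)=\twonn\left(1+\frac{\log n-10}{n}\right)
\qquad\text{and}\qquad X=\SIZEio(s(n)).
\end{equation}
If $\alpha<1$, then $\alpha\log n\le\log n-10$ for all large $n$, so
$X_\alpha\subseteq X$. The size $s(n)$ has the same form as the lower bound for
the hardest function in \cite{FM05}. We have not optimized the constant 10.

We prove that $X$ has $\SharpP$-measure 0. Figure \ref{fig:summary} shows where
we recover each measure statement about $X_\alpha$ from \cite{HSS25}. Only the
last two rows use outside theorems. As in \cite{HSS25}, they depend on
approximate counting, though we do not need its extension to $\SpanP$
\cite{KST89}.

\begin{figure}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Conclusion & For $X_\alpha$ in \cite{HSS25} & For $X$ here\\ \hline
$\SharpP$-measure 0 & not stated & Theorem \ref{th:main}\\ \hline
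$\SpanP$-measure 0 & Corollary 6.2 & Corollary \ref{co:span}\\ \hline
$\MNP$-measure 0 & Theorem 6.1 & Corollary \ref{co:mnp}\\ \hline
$\DP3$-measure 0 & Corollary 6.3 & Corollary \ref{co:hierarchy}\\ \hline
$\DP2$-measure 0, under derandomization & Corollary 6.4 & Corollary \ref{co:hierarchy}\\ \hline
\end{tabular}
\caption{Measure Results for Small Circuits}\label{fig:summary}
\end{figure}

\subsection{Organization}

Definitions are in Section \ref{sec:prelim}. Section \ref{sec:construction}
builds the random circuit and the martingale. Section \ref{sec:applications}
proves the main theorem and its corollaries, and Section \ref{sec:conclusion}
ends with an open question.

\section{Preliminaries}\label{sec:prelim}

Logarithms are base 2, $\lambda$ is the empty string, and $\prefix$ is the prefix
relation. A language $A\subseteq\{0,1\}^*$ is also treated as its characteristic
sequence, with strings ordered by length and then lexicographically. Its first
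$N$ bits are $A\restr N$. We identify $A_{=n}=A\cap\{0,1\}^n$ with a Boolean
function on $n$ variables and with that function's $2^n$-bit truth table. Thus
$A\restr(2^{n+1}-1)$ is the concatenation of $A_{=0},\ldots,A_{=n}$.

A \emph{circuit} is an acyclic network of gates over variables $x_1,\ldots,x_n$.
Each gate has one of the 16 binary Boolean operations, a left wire, and a right
wire. A wire \emph{points to} the gate or variable whose value it reads. One
further wire, the \emph{output wire}, points to the result. The \emph{size} is
the number of gates. Negations and constants are binary gates that ignore
arguments, so our results also hold for the basis $\{\wedge,\vee,\neg\}$. A
language $A$ belongs to $\SIZEio(s(n))$ if there are infinitely many $n$ at which
some circuit of size at most $s(n)$ computes $A_{=n}$.

\subsection{Resource-Bounded Measure}

\begin{definition}[Martingale and Success]
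A function $d:\{0,1\}^*\to[0,\infty)$ is a \emph{martingale} if
$d(w0)+d(w1)=2d(w)$ for every $w$. It \emph{succeeds on} a class $Y$ if
$\limsup_{N\to\infty}d(A\restr N)=\infty$ for every $A\in Y$.
\end{definition}

\begin{definition}[Measure Zero \cite{Lutz92,HSS25}]
For a resource bound $\Delta$, a class has \emph{$\Delta$-measure 0} if some
$\Delta$-martingale succeeds on it.
\end{definition}

The $\DP2$-martingales and $\DP3$-martingales are those computable in polynomial
time with an $\NP$ oracle and a $\SigmaPtwo$ oracle, respectively. Let
$\DE2=\E^{\NP}$ and $\DE3=\E^{\SigmaPtwo}$. A class $Y$ has \emph{measure 0 in
$\DE{k}$} if $Y\cap\DE{k}$ has $\DP{k}$-measure 0.

\subsection{Counting Complexity}

For a nondeterministic polynomial-time machine, the number of accepting paths is
a $\SharpP$ function \cite{Valiant79}, and the number of distinct outputs is a
$\SpanP$ function \cite{KST89}. A $\GapP$ function is a difference of two
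$\SharpP$ functions \cite{FFK94}. Clearly $\SharpP\subseteq\GapP$. Also
$\SharpP\subseteq\SpanP$, because a machine can output its path when it accepts.

\begin{definition}[Counting Martingales \cite{HSS25}]
For $\Delta\in\{\SharpP,\SpanP,\GapP\}$, a martingale $d$ is an \emph{exact
$\Delta$-martingale} if $d=f/g$ for some $f\in\Delta$ and some $g\in\FP$ whose
values are powers of 2.
\end{definition}

General $\Delta$-martingales need only be approximable by such ratios. We will
use only exact ones.

The next hypothesis and theorem are needed only for Corollary
\ref{co:hierarchy}. The hypothesis is the one from \cite{SU06} that is assumed in
\cite{HSS25}.

\begin{hypothesis}\label{hyp:derand}
Some language decidable in time $2^{O(n)}$ with nonadaptive $\NP$ queries needs
single-valued nondeterministic circuits of size $2^{\Omega(n)}$.
\end{hypothesis}

\begin{theorem}[Stockmeyer \cite{Stockmeyer85}; Shaltiel and Umans \cite{SU06}]
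\label{th:approx}
For every $f\in\SharpP$ there is a rational-valued function $\hat f$, computable
in polynomial time with a $\SigmaPtwo$ oracle, such that
\[ f(w)\le\hat f(w)\le\left(1+|w|^{-2}\right)f(w) \]
for all $w\neq\lambda$. Under Hypothesis \ref{hyp:derand}, an $\NP$ oracle
suffices.
\end{theorem}

\section{Counting Martingale Construction}\label{sec:construction}

We first define a random function at a single length. We then assemble these
functions into a random language, which determines the martingale.

\subsection{Random Circuit Construction}

\begin{construction}[Random Circuit]\label{con:circuit}
For $n\ge1$, let $m$ be the power of 2 with
\[ 4\cdot\twonn\le m<8\cdot\twonn. \]
Take nodes $1,\ldots,m$. The first $n$ are the variables and the rest are gates.
Give each gate a uniformly random binary operation. Point both wires of each
gate, and the output wire, at uniformly random nodes. All of these choices are
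independent. If the part reachable from the output wire is acyclic, let
$F_n:\{0,1\}^n\to\{0,1\}$ be the function that it computes. Otherwise let $F_n$
be identically 0.
\end{construction}

\begin{lemma}\label{le:hit}
If $T:\{0,1\}^n\to\{0,1\}$ has a circuit of size at most $s$, and
$n+s\le m/2$, then
\[ \Pr[F_n=T]\ge(32m)^{-(s+1)}. \]
\end{lemma}
\begin{proof}
Let $C$ be a circuit for $T$ with $t\le s$ gates, all reachable from the output
wire. We try to place the gates of $C$ on distinct nodes of the random circuit,
revealing random choices only as they are needed. Initially each variable $x_i$
occupies node $i$.

Visit the $2t+1$ wires of $C$ in breadth-first order from the output wire. The
wires of a gate are visited after some wire that points to that gate. By then
the gate will have been placed, so each visited wire has a counterpart in the
random circuit. Reveal this counterpart.
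\begin{enumerate}
\item If the wire of $C$ points to a gate that is not yet placed, require the
counterpart to point to an unoccupied node. Place the gate there, reveal the
node's operation, and require it to match the gate's. At most $n+t\le m/2$ nodes
are occupied, so this succeeds with probability at least
$\frac12\cdot\frac1{16}$.
\item If the wire of $C$ points to a variable or to a placed gate, require the
counterpart to point to the node which that variable or gate occupies. This
succeeds with probability $\frac1m$.
\end{enumerate}
Distinct gates occupy distinct nodes, so no choice is revealed twice. Each
probability above therefore holds conditionally on the outcomes of the earlier
steps. Case 1 occurs once per gate, and case 2 occurs for the other $t+1$ wires.
Hence all steps succeed with probability at least
\[ 32^{-t}m^{-(t+1)}\ge(32m)^{-(s+1)}. \]
When they do, the part reachable from the output wire is a copy of $C$, and
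$F_n=T$.
\end{proof}

At the size $s(n)$ from \eqref{eq:s}, this is much larger than the uniform
probability $2^{-2^n}$.

\begin{corollary}\label{co:gain}
If $n\ge512$ and $T:\{0,1\}^n\to\{0,1\}$ has a circuit of size at most $s(n)$,
then
\[ \Pr[F_n=T]\ge2^{-2^n+2^n/n}. \]
\end{corollary}
\begin{proof}
Lemma \ref{le:hit} applies because $n+s(n)\le2\cdot2^n/n\le m/2$. Since
$1\le2^n/n^2$ and $\log(32m)\le n-\log n+8$, we have
\[
(s(n)+1)\log(32m)
\le2^n\left(1+\frac{\log n-9}{n}\right)\left(1-\frac{\log n-8}{n}\right)
\le2^n\left(1-\frac1n\right).
\]
The last step uses $(1+a)(1-b)\le1+a-b$ for $a,b\ge0$.
\end{proof}

\subsection{Random Circuit Martingale Construction}

\begin{construction}[Random Circuit Martingale]\label{con:martingale}
Draw a language $R$ independently at each length. Let $R_{=0}$ be a uniform bit,
and for $n\ge1$ let
\[
R_{=n}=\begin{cases}
\text{a uniformly random truth table}&\text{with probability }1/2,\\
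F_n&\text{with probability }1/2.
\end{cases}
\]
For $w\in\{0,1\}^*$, define
\[ d(w)=2^{|w|}\Pr[w\prefix R]. \]
\end{construction}

\begin{lemma}\label{le:exact}
The function $d$ in Construction \ref{con:martingale} is an exact
$\SharpP$-martingale.
\end{lemma}
\begin{proof}
It is a martingale because
$\Pr[w0\prefix R]+\Pr[w1\prefix R]=\Pr[w\prefix R]$.

Since $m$ is a power of 2, the coin, the uniform table, and the random circuit at
length $n$ can all be drawn from a fixed number $1+2^n+O(m\log m)=O(2^n)$ of fair
bits. The prefix $R\restr N$ involves only lengths $n$ with $2^n\le N$. It is
therefore determined by $q(N)=O(N)$ fair bits, where $q(N)$ is easily computed.
Given those bits, we obtain $R\restr N$ in time polynomial in $N$ by testing each
circuit for reachable cycles and evaluating it on all inputs.

On input $w$, let a machine guess these $q(|w|)$ bits and $|w|$ unused bits, and
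accept if $R\restr|w|=w$. If $f(w)$ is its number of accepting paths, then
$d(w)=f(w)/2^{q(|w|)}$.
\end{proof}

\section{Applications}\label{sec:applications}

We now prove the main theorem and then the remaining statements in Figure
\ref{fig:summary}. In this section, $d$ is the martingale of Construction
\ref{con:martingale}.

\subsection{Circuit Complexity in Counting Measure}

\begin{theorem}\label{th:main}
The class
\[ X=\SIZEio\!\left(\twonn\left(1+\frac{\log n-10}{n}\right)\right) \]
has $\SharpP$-measure 0.
\end{theorem}
\begin{proof}
Let $A\in X$. The lengths of $R$ are drawn independently, so
\[
d\bigl(A\restr(2^{n+1}-1)\bigr)=\prod_{k=0}^n2^{2^k}\Pr[R_{=k}=A_{=k}].
\]
Every factor is at least $\frac12$, because $R_{=k}$ is drawn uniformly with
probability at least $\frac12$. For infinitely many $n\ge512$, the function
$A_{=n}$ has a circuit of size at most $s(n)$. For these $n$, the last factor is
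at least $\frac12\cdot2^{2^n/n}$ by Corollary \ref{co:gain}, and so
\[ d\bigl(A\restr(2^{n+1}-1)\bigr)\ge2^{2^n/n-n-1}. \]
The right side tends to infinity. Thus $d$ succeeds on $X$, and $d$ is a
$\SharpP$-martingale by Lemma \ref{le:exact}.
\end{proof}

\begin{corollary}\label{co:span}
The class $X$, and hence $X_\alpha$ for every $\alpha<1$, has $\SpanP$-measure 0
and $\GapP$-measure 0.
\end{corollary}
\begin{proof}
The numerator of $d$ is in $\SharpP\subseteq\SpanP\cap\GapP$.
\end{proof}

\subsection{Entropy Rate Measure}

Our proof bypassed $\MNP$-measure, but that statement also follows from
Corollary \ref{co:gain}.

\begin{definition}[$\MNP$-Measure Zero \cite{HSS25}]
A class $Y$ has \emph{$\MNP$-measure 0} if there are $B\in\NP$ and
$\varphi\in\FP$ with the following properties.
\begin{enumerate}
\item Each member of $Y$ has infinitely many prefixes in $B$.
\item $|B_{=N}|<2^{N-\varphi(N)}$ for all large $N$.
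\item There is a polynomial-time function $M$ with
$\sum_{N\ge M(i)}2^{-\varphi(N)}\le2^{-i}$ for all $i\ge0$.
\end{enumerate}
\end{definition}

\begin{corollary}\label{co:mnp}
The class $X$ has $\MNP$-measure 0.
\end{corollary}
\begin{proof}
We use the same kind of cover as \cite{HSS25}. For $n\ge512$, put in $B$ the
strings of length $N=2^{n+1}-1$ whose last $2^n$ bits are the truth table of a
circuit with $t\le s(n)$ gates. The size condition is the integer inequality
$2^{tn^2}\le(n2^{n-10})^{2^n}$, so $B\in\NP$. Property 1 is clear.

Probabilities sum to 1, so by Corollary \ref{co:gain} there are at most
$2^{2^n-2^n/n}$ such truth tables. Hence $|B_{=N}|\le2^{N-2^n/n}$ at these
lengths, and $B$ is empty at all others. This gives property 2 with
$\varphi(N)=\lfloor\sqrt N\rfloor$. Finally,
\[ \sum_{N\ge k^2}2^{-\varphi(N)}=\sum_{j\ge k}(2j+1)2^{-j}=(4k+6)2^{-k}, \]
so property 3 holds with $M(i)=(2i+5)^2$.
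\end{proof}

\subsection{Measure in the Exponential-Time Hierarchy}

Mayordomo \cite{Mayordomo94} applied approximate counting to martingales in the
exponential hierarchy, and the method was developed further in
\cite{HV06,HSS25}. We apply it to $d$, restoring the averaging condition by the
usual normalization of conditional probabilities.

\begin{corollary}\label{co:hierarchy}
The class $X$ has $\DP3$-measure 0, and hence measure 0 in $\DE3$. Under
Hypothesis \ref{hyp:derand}, it has $\DP2$-measure 0, and hence measure 0 in
$\E^{\NP}$.
\end{corollary}
\begin{proof}
We have $d(\lambda)=1$. Also $d(w)>0$ for all $w$, since the uniform tables can
produce any prefix. Applying Theorem \ref{th:approx} to the numerator of $d$
gives a rational-valued function $h$, computable in polynomial time with the
relevant oracle, such that $d(w)\le h(w)\le(1+|w|^{-2})d(w)$ for all
$w\ne\lambda$. Define $d'(\lambda)=1$ and
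\[
d'(wb)=d'(w)\cdot\frac{2h(wb)}{h(w0)+h(w1)}\qquad(b\in\{0,1\}).
\]
Then $d'$ is a martingale, and it is computable in polynomial time with the same
oracle. With $j=|w|+1$, the denominator is at most $2(1+j^{-2})d(w)$, so
\[ \frac{d'(wb)}{d'(w)}\ge\frac1{1+j^{-2}}\cdot\frac{d(wb)}{d(w)}. \]
Multiplying along the prefixes of $w$ gives
$d'(w)\ge d(w)\prod_{j\ge1}(1+j^{-2})^{-1}\ge e^{-2}d(w)$. Since $d$ succeeds on
$X$, so does $d'$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The circuit lower bound of \cite{HSS25} follows from a single distribution that
can be sampled in polynomial time. Lowering the resource bound in Theorem
\ref{th:main} from $\SharpP$ to $\P$ would prove $\E\not\subseteq\Ppoly$, because
$\Ppoly\subseteq X$ and $\E$ does not have $\P$-measure 0 \cite{Lutz92}.

Building on Li's lower bound \cite{Li24}, Hitchcock \cite{Hitchcock26} showed
that $\cc{SIZE}(2^n/n)$ is meager in the symmetric exponential-time class
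$\cc{S}^{\E}_2$, and asked whether $\Ppoly$ has measure 0 there. The proof of
Corollary \ref{co:hierarchy} approximates only one explicit function, which
suggests a concrete approach.

\begin{question}
Can a single-valued $\cc{FS}^{\P}_2$ algorithm approximate the value $d(w)$ in
Construction \ref{con:martingale} to within a factor $1+|w|^{-2}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{FFK94}
S.~A. Fenner, L.~J. Fortnow, and S.~A. Kurtz.
Gap-definable counting classes.
\emph{Journal of Computer and System Sciences}, 48(1):116--148, 1994.

\bibitem{FM05}
G.~S. Frandsen and P.~B. Miltersen.
Reviewing bounds on the circuit size of the hardest functions.
\emph{Information Processing Letters}, 95(2):354--357, 2005.

\bibitem{Hitchcock26}
J.~M. Hitchcock.
Exponential-size circuit complexity is comeager in symmetric exponential time.
arXiv:2605.03306, 2026.

\bibitem{HSS25}
J.~M. Hitchcock, A.~Sekoni, and H.~Shafei.
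Counting martingales for measure and dimension in complexity classes.
In \emph{Computational Complexity Conference}, LIPIcs 339, article 20, 2025.
Full version: arXiv:2508.07619.

\bibitem{HV06}
J.~M. Hitchcock and N.~V. Vinodchandran.
Dimension, entropy rates, and compression.
\emph{Journal of Computer and System Sciences}, 72(4):760--782, 2006.

\bibitem{KST89}
J.~K\"obler, U.~Sch\"oning, and J.~Tor\'an.
On counting and approximation.
\emph{Acta Informatica}, 26(4):363--379, 1989.

\bibitem{LS97}
H.~Lefmann and P.~Savick\'y.
Some typical properties of large AND/OR Boolean formulas.
\emph{Random Structures and Algorithms}, 10(3):337--351, 1997.

\bibitem{Li24}
Z.~Li.
Symmetric exponential time requires near-maximum circuit size: Simplified, truly
uniform.
In \emph{ACM Symposium on Theory of Computing}, 2024.

\bibitem{Lutz92}
J.~H. Lutz.
Almost everywhere high nonuniform complexity.
\emph{Journal of Computer and System Sciences}, 44(2):220--258, 1992.

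\bibitem{Mayordomo94}
E.~Mayordomo.
\emph{Contributions to the Study of Resource-Bounded Measure}.
PhD thesis, Universitat Polit\`ecnica de Catalunya, 1994.

\bibitem{NPSS24}
S.~Nandakumar, S.~Pulari, Akhil S, and S.~Sarma.
One-way functions and polynomial time dimension.
arXiv:2411.02392, 2024.

\bibitem{SU06}
R.~Shaltiel and C.~Umans.
Pseudorandomness for approximate counting and sampling.
\emph{Computational Complexity}, 15(4):298--341, 2006.

\bibitem{Shannon49}
C.~E. Shannon.
The synthesis of two-terminal switching circuits.
\emph{Bell System Technical Journal}, 28(1):59--98, 1949.

\bibitem{Solomonoff64}
R.~J. Solomonoff.
A formal theory of inductive inference, part I.
\emph{Information and Control}, 7(1):1--22, 1964.

\bibitem{Stockmeyer85}
L.~Stockmeyer.
On approximation algorithms for \#P.
\emph{SIAM Journal on Computing}, 14(4):849--861, 1985.

\bibitem{Valiant79}
L.~G. Valiant.
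The complexity of computing the permanent.
\emph{Theoretical Computer Science}, 8(2):189--201, 1979.

\bibitem{Ville39}
J.~Ville.
\emph{\'Etude Critique de la Notion de Collectif}.
Gauthier-Villars, Paris, 1939.

\bibitem{WS23}
C.~Wyeth and C.~Sturtivant.
A circuit complexity formulation of algorithmic information theory.
arXiv:2306.14087, 2023.

\end{thebibliography}

\end{document}
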